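\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{questions}{Questions}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ui}{\leq_T^{\mathrm{ui}}}
\newcommand{\intr}{\leq_T^{\mathrm i}}
\newcommand{\ice}{\leq_{\mathrm{c.e.}}^{\mathrm{i}}}
\newcommand{\uice}{\leq_{\mathrm{c.e.}}^{\mathrm{ui}}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
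\newcommand{\UU}{\mathcal U}
\newcommand{\WW}{\mathcal W}
\newcommand{\res}{\upharpoonright}

\title[The optimal bound for uniformly introreducible subsets]
{Uniformly introreducible subsets can be chosen hyperarithmetically,
and no Borel choice is possible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cintioli proved that an infinite introenumerable set $A$ always has an
infinite uniformly introreducible subset, and asked whether that subset
can be hyperarithmetic in $A$. We show that it can, under a weaker
hypothesis on $A$. We then show that this bound is optimal: no countable
family of Borel maps selects a uniformly introreducible subset from every
introreducible set. Thus no fixed iterate of the Turing jump suffices,
and some introreducible set has no uniformly introreducible subset of its
own degree. We also construct an introreducible set that is not finitely
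decomposable. The last two results answer questions of Em.
\end{abstract}

\maketitle

\section{Introduction}

An infinite set of natural numbers is introreducible if each of its
infinite subsets computes it, and introenumerable if it is c.e.\ in each
of them. Either property is called uniform when one algorithm serves for
all the subsets. Introreducible sets go back to Dekker and Myhill
\cite{DM}. Jockusch \cite{Jockusch} began the study of the uniform
notions, and his paper contains Lachlan's example of an introreducible set
for which uniformity fails.

It is natural to try to restore uniformity by passing to a subset.
Greenberg, Harrison-Trainor, Patey, and Turetsky \cite[Theorem 1.4]{GHPT}
found a uniformly introreducible subset in every uniformly introenumerable
set. Cintioli \cite[Theorem 1.1]{Cintioli} recently found one in every
introenumerable set $A$, settling \cite[Question 1.7]{GHPT}. His proof
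produces a nonempty $\Sigma^1_1(A)$ class of such subsets $R$, so that $R$
can be taken computable in the hyperjump of $A$. Three questions were left
open.

\begin{questions}[{\cite[Section 7]{Cintioli}}]\
\begin{enumerate}
\item Can $R$ be hyperarithmetic in $A$, with both $A$ and $R$ uniformly
computable from the infinite subsets of $R$?
\item If $A$ is introreducible, can $R$ have the Turing degree of $A$?
\item Is every introreducible set $A$ \emph{finitely decomposable}, that
is, a finite union of infinite sets $A_i$ such that $A$ is uniformly
computable from the infinite subsets of each $A_i$?
\end{enumerate}
\end{questions}

The second and third questions are due to Em. We take them from
\cite{Cintioli}, where they are cited as Em's Open Questions 4.17(2)
and~(4). We answer the first question affirmatively and the other two
negatively. The negative answer to the second holds at every countable
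level of the jump hierarchy, so the bound in the first cannot be lowered.

\medskip
\paragraph{\textit{Statement and conventions}}

The families of infinite, finite, and one-element subsets of $B$ are
$[B]^\omega$, $[B]^{<\omega}$, and $[B]^1$. We write $p_B$ for the
increasing enumeration of $B$, and put $B_{>x}=B\cap(x,\infty)$ and
$B^-=B\setminus\{\min B\}$. Initial segments of sets refer to increasing
enumerations, and $\max\varnothing=-1$. The Turing functionals are
$(\Phi_e)_{e\in\omega}$, the enumeration operators are
$(\Gamma_j)_{j\in\omega}$, and $\OO$ is Kleene's complete $\Pi^1_1$ set.
Standard facts about hyperarithmetic sets are in \cite{Sacks}.

Following \cite{GHPT}, for infinite $B$ we write $X\intr B$ if every
$D\in[B]^\omega$ computes $X$, and $X\ui B$ if a single functional does
so. The relations $\ice$ and $\uice$ are the analogues for relative
enumerability. An infinite set $R$ is uniformly introreducible (UI) if
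$R\ui R$. Call an infinite set $A$ \emph{self-encodable} if every infinite
subset of $A$ has an infinite subset that computes $A$.

\begin{theorem}\label{thm:upper}
Let $A$ be an infinite introenumerable set or, more generally, a
self-encodable set. Then there is an infinite $R\subseteq A$ such that
\[
 R\in\Delta^1_1(A),\qquad A\ui R,\qquad R\ui R.
\]
Such an $R$ exists inside every $B\in[A]^\omega\cap\Delta^1_1(A)$.
\end{theorem}

The class $\{R\}$ satisfies the conclusion of
\cite[Theorem 1.1]{Cintioli}. Since $A$ and $R$ have the same hyperdegree,
$R$ also satisfies the ordinal and hyperjump bounds of
\cite[Corollaries 6.5 and 6.6]{Cintioli}.

\begin{theorem}\label{thm:lower}
Let $s_e:2^\omega\to2^\omega$, $e\in\omega$, be Borel maps. There is an
infinite introreducible set $A$ with the following property. If $s_e(A)$
is an infinite subset of $A$, then no infinite $Y\subseteq A$ satisfies
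$Y\uice s_e(A)$. In particular, no $s_e(A)$ is an infinite uniformly
introenumerable subset of $A$.
\end{theorem}

\begin{corollary}\label{cor:jump}
For every infinite introenumerable $A$ there is a least
$\gamma(A)<\omega_1^A$ such that $A^{(\gamma(A))}$ computes an infinite UI
subset of $A$. The values of $\gamma$ on introreducible sets are unbounded
in $\omega_1$. In particular, some introreducible set computes none of its
infinite UI subsets.
\end{corollary}

\begin{theorem}\label{thm:decomp}
There is an introreducible set that is not finitely decomposable.
\end{theorem}

We also show that the hypothesis of Theorem~\ref{thm:upper} cannot be
relaxed from ``c.e.\ in every infinite subset'' to ``$\Delta^0_2$ in every
infinite subset'' (Proposition~\ref{prop:delta2}).

\medskip
\paragraph{\textit{Proof strategy and organization.}}
Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}. The decoder in
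\cite[Proposition 4.1]{Cintioli} computes the value at $n$ from the
elements of the oracle above $n$. We use this device to express uniform
computation as homogeneity for an open set, and then apply Solovay's
effective Ramsey theorem \cite{Solovay}. No rank analysis or
reconstruction of the subset is needed.

Theorem~\ref{thm:lower} occupies Sections
\ref{sec:labels}--\ref{sec:set}. Each element of $A$ will carry two
candidates for an initial segment of $A$, one of them correct, and this
makes $A$ introreducible. The candidates are recovered through a long
iterated limit, which hides them from the maps $s_e$.
Section~\ref{sec:labels} sets up the hiding, using the retagging method of
Steel \cite{Steel} in a form close to Miller's $\alpha$-forcing
\cite{Miller}. Section~\ref{sec:forcing} builds a Mathias forcing whose
forcing relation does not depend on the hidden candidates. It adapts the
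largeness technique of Monin and Patey \cite{MP}. In
Section~\ref{sec:set} we use the second candidate to extend a rival
condition in parallel with $A$. As in the constructions of sets without
introreducible subsets in \cite{Soare} and \cite[Section 3.2]{GHPT}, a
decoder then cannot tell the two apart.
Section~\ref{sec:decomp} proves Theorem~\ref{thm:decomp} and is
independent of the other sections.

\section{Uniform computation as an open Ramsey condition}\label{sec:upper}

This section proves the upper bound. An infinite set $H$ \emph{lands in} a
class $U$ if $[H]^\omega\subseteq U$, and \emph{avoids} $U$ if
$[H]^\omega\cap U=\varnothing$. By the Galvin--Prikry theorem \cite{GP},
if $U$ is Borel then every infinite set has an infinite subset that does
one or the other. We also use the following results.

\medskip
\paragraph{\textit{Solovay's theorem}}
Let $B\leq_T Z$ be infinite and let $U\subseteq[B]^\omega$ be
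$\Sigma^0_1(Z)$. If no member of $[B]^\omega$ avoids $U$, then some member
of $[B]^\omega\cap\Delta^1_1(Z)$ lands in $U$. This is the relativized
form of a theorem of \cite{Solovay}; see also \cite[Section 4]{MV}.

\medskip
\paragraph{\textit{Results from \cite{GHPT}}}
Let $B$ be infinite.
\begin{itemize}
\item[(G1)] If $X\intr B$, then $X\ui C$ for some $C\in[B]^\omega$
(Theorem 1.2).
\item[(G2)] If $X$ is infinite and introenumerable and $X\ice B$, then
$X\ui C$ for some $C\in[B]^\omega$ (Theorem 1.5(b)).
\item[(G3)] If $X\ui B$ and $B\in\Delta^1_1(X)$, then $B$ has an infinite
UI subset in $\Delta^1_1(X)$ (Lemma 2.2 and the sentence following it).
\item[(G4)] If $X$ is infinite and $X\uice B$, there is $j$ with
$\Gamma_j(D)=X$ for all $D\in[B]^\omega$ (Proposition 2.1).
\end{itemize}

\begin{lemma}[Solovay's theorem for a sequence]\label{lem:seq}
Let $B\leq_T Z$ be infinite, and let $U_e\subseteq[B]^\omega$ be
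$\Sigma^0_1(Z)$ uniformly in $e$. At least one of the following holds.
\begin{itemize}
\item[(a)] Some $C\in[B]^\omega\cap\Delta^1_1(Z)$ lands in some $U_e$.
\item[(b)] There is $G\in[B]^\omega$ such that, for each $e$, some tail
$G_{>x}$ avoids $U_e$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U=\{D\in[B]^\omega:(\exists e<\min D)\ D^-\in U_e\}$. If $G$ avoids
$U$, then $G_{>x}$ avoids $U_e$ whenever $e<x\in G$, and (b) holds.
Otherwise Solovay's theorem gives $H\in\Delta^1_1(Z)$ landing in $U$. Every
$D\in[H^-]^\omega$ then belongs to some $U_e$ with $e<\min H$. Run the
enumerations of these finitely many open sets in parallel, and let $c(D)$
be the first $e$ for which $D\in U_e$ is confirmed.

The coloring $c$ is continuous and $Z\oplus H$-computable. By the
Galvin--Prikry theorem, no infinite subset of $H^-$ avoids the
$\Sigma^0_1(Z\oplus H)$ class $\{D:c(D)=c(D^-)\}$. So some
$C\in[H^-]^\omega\cap\Delta^1_1(Z)$ lands in that class. Given
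$D_0,D_1\in[C]^\omega$, take initial segments $E_0,E_1$ that determine
their colors, and a tail $K$ of $C$ above both. Deleting least elements
one at a time gives
\[
 c(D_0)=c(E_0\cup K)=c(K)=c(E_1\cup K)=c(D_1).
\]
Thus $c$ is constant on $[C]^\omega$, and (a) holds.
\end{proof}

\begin{theorem}[Effective uniformization]\label{thm:unif}
Let $B$ be infinite, and suppose that every infinite subset of $B$ has an
infinite subset computing $X$. Then $X\ui C$ for some
$C\in[B]^\omega\cap\Delta^1_1(X\oplus B)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:seq} with $Z=X\oplus B$ and
\[
 U_e=\{D\in[B]^\omega:(\forall n<\min D)\ \Phi_e^{D^-}(n){\downarrow}=X(n)\}.
\]
Let $G\in[B]^\omega$. By hypothesis no infinite subset of $G$ avoids the
Borel class $\{D:X\leq_T D\}$, so some infinite subset lands in it. By
(G1) there are $G'\in[G]^\omega$ and $e$ with $\Phi_e^D=X$ for all
$D\in[G']^\omega$. Then $G'$ lands in $U_e$, and no tail of $G$ avoids
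$U_e$. Hence (b) fails, and some $C\in\Delta^1_1(Z)$ lands in some $U_e$.

For $D\in[C]^\omega$ and $n\in\omega$ we have $D_{>n}\in U_e$, and so
\[
 X(n)=\Phi_e^{(D_{>n})^-}(n).
\]
This is one procedure for computing $X$ from every $D\in[C]^\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $A$ is introenumerable, then $A\ice G$ for every $G\in[A]^\omega$, so
$A$ is self-encodable by (G2). Now let $A$ be self-encodable and
$B\in[A]^\omega\cap\Delta^1_1(A)$. Theorem~\ref{thm:unif} gives
$C\in[B]^\omega\cap\Delta^1_1(A)$ with $A\ui C$. By (G3), $C$ has an
infinite UI subset $R\in\Delta^1_1(A)$, and $A\ui R$ because
$R\subseteq C$.
\end{proof}

The other alternative of Lemma~\ref{lem:seq} shows how far the hypothesis
can be weakened.

\begin{proposition}\label{prop:delta2}
There is an infinite set $A$ with no infinite UI subset such that
$A\leq_T D'$ uniformly for $D\in[A]^\omega$.
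\end{proposition}

\begin{proof}
Fix a computable tree $T\subseteq\omega^{<\omega}$ with a path but no
hyperarithmetic path. Call a finite set $F$ \emph{sparse} if some
$\nu\in T$ of length $|F|$ satisfies $\nu(i)\leq p_F(i)$ for all $i<|F|$.
Subsets of sparse sets are sparse. If all finite subsets of an infinite
set $H$ are sparse, then $H'$ computes a path through $T$, so $H$ is not
hyperarithmetic.

Let $U_e$ consist of those $D$ for which $\Phi_e^{D^-}$ converges on
$[0,\min D]$ to the characteristic function of a sparse set containing
$\min D$. Suppose $H$ lands in $U_e$, and let $x\in H$. Considering
$\{y\}\cup H_{>x}$ for each $y\in H\cap[0,x]$, we see that $H\cap[0,x]$ is
contained in a sparse set. So $H$ is not hyperarithmetic. By
Lemma~\ref{lem:seq} there is an infinite $G$ which, for each $e$, has a
tail avoiding $U_e$. This is an arithmetical property of $G$, so Kleene's
basis theorem lets us take $G\leq_T\OO$.

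We now use the c.e.\ modulus from \cite[Proposition 2.3]{GHPT}. Take
uniformly computable trees $T_n$ with $n\in\OO$ exactly when $T_n$ is
well-founded. Choose $A\in[G]^\omega$ with $A\leq_T\OO$ such that $p_A$
majorizes a path through $T$, and $i\mapsto p_A(n+i)$ majorizes the
leftmost path through $T_n$ whenever $T_n$ has a path. For
$D\in[A]^\omega$, we have $n\in\OO$ exactly when the part of $T_n$ bounded
by $i\mapsto p_D(n+i)$ is finite. Hence $A\leq_T\OO\leq_T D'$ uniformly.
Finally, all finite subsets of $A$ are sparse. An infinite $R\subseteq A$
that was UI via $\Phi_e$ would therefore land in $U_e$, contrary to the
choice of $G$.
\end{proof}

\section{A labeling with hidden upper levels}\label{sec:labels}

We turn to the lower bound. This section describes a space of labelings of
a well-founded forest. The labels of the leaves determine all other labels
through iterated limits. For a generic labeling, however, information
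about low nodes leaves the labels of high nodes free.

Fix a countable ordinal $\alpha>0$. For $0<\delta\leq\alpha$ choose
ordinals $\delta[z]<\delta$, $z\in\omega$, such that each $\xi<\delta$
satisfies $\xi\leq\delta[z]$ for all but finitely many $z$. Every
singleton $\{x\}$ is a \emph{node} of \emph{height} $\alpha$. If $E$ is a
node of height $\delta>0$ and $z>\max E$, then $E\cup\{z\}$ is a node of
height $\delta[z]$, called a \emph{child} of $E$. Nodes of height $0$ are
\emph{leaves}. Compare the fronts in \cite[Lemma 3.2]{Cintioli}. Note that
\begin{equation}\label{eq:children}
 \text{a node of height $>r+1$ has only finitely many children of height
 $\leq r$.}
\end{equation}

\begin{definition}
A \emph{label} is a set consisting of one or two finite subsets of
$\omega$. A \emph{labeling} is a map $t$ from nodes to labels such that,
for each node $E$, all but finitely many children of $E$ have label
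$t(E)$. A \emph{pattern} is a finite partial map $u$ from nodes to labels.
Let $[u]$ be the set of labelings $t\supseteq u$ such that $t(F)=u(E)$
whenever $E\in\dom u$ and $F\notin\dom u$ is a child of $E$.
\end{definition}

Write $v\leq u$ if $v\supseteq u$ and $v(F)=u(E)$ whenever $E\in\dom u$
and $F\in\dom v\setminus\dom u$ is a child of $E$. This relation is
transitive and implies $[v]\subseteq[u]$. Any node can be added to the
domain of a pattern by passing to some $v\leq u$. The union of a
decreasing sequence $(u_n)$ whose domains exhaust the nodes is a labeling
in $\bigcap_n[u_n]$; in particular each $[u]$ is nonempty. If
$t\in[u]\cap[v]$, then $u\cup v\leq u,v$ and $t\in[u\cup v]$. So the sets
$[u]$ are a basis for a topology, and the Baire category theorem holds
for it.

A set of labelings is \emph{$r$-open} if it is a union of sets $[u]$ in
which every node of $\dom u$ has height at most $r$. It has \emph{level
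$r$} if it differs from an $r$-open set by a meager set. A map
$t\mapsto S(t)$, whose values are subsets of a fixed countable set, has
level $r$ if each set $\{t:i\in S(t)\}$ does. Such a map need only be
defined on a comeager set. Level $r$ implies every higher level.

\begin{lemma}[Levels]\label{lem:levels}
The sets of level $r$ are closed under finite intersections and countable
unions. They include $\{t:t(E)=\ell\}$ for every label $\ell$ and every
node $E$ of height at most $r$. Their complements have level $r+1$.
\end{lemma}

\begin{proof}
The closure properties follow from the preceding paragraph on patterns.
Suppose $t(E)=\ell$. Start from $E$, and repeatedly add those children
whose labels differ from their parent's. The resulting tree is
well-founded and finitely branching, hence finite. If $u$ is the
restriction of $t$ to it, then $t\in[u]\subseteq\{t':t'(E)=\ell\}$.

For complements, let $O$ be $r$-open and let $[u]$ be disjoint from $O$.
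It suffices to find an $(r+1)$-open set that meets $[u]$ and is disjoint
from $O$. By \eqref{eq:children}, we may extend $u$ so that whenever
$E\in\dom u$ has height $>r+1$, all its children of height $\leq r$ are in
$\dom u$. Let $\hat u$ be the restriction of $u$ to nodes of height
$\leq r+1$. Then $[u]\subseteq[\hat u]$.

Suppose $t\in[\hat u]\cap[v]$, where $[v]\subseteq O$ and $v$ uses only
heights $\leq r$. Both $\hat u$ and $v$ agree with $t$, so $w=u\cup v$ is
a pattern. If $F\in\dom u\setminus\dom v$ is a child of $E\in\dom v$, then
$F\in\dom\hat u$ and $w(F)=t(F)=v(E)$. If $F\in\dom v\setminus\dom u$ is a
child of $E\in\dom u$, then $E\in\dom\hat u$ by our extension of $u$, and
$w(F)=t(F)=u(E)$. Thus $w\leq u,v$, contrary to $[u]\cap O=\varnothing$.
Hence $[\hat u]$ is disjoint from $O$.
\end{proof}

Consequently, anything defined from data of level $r$ by a finite formula,
with quantifiers over fixed countable sets, has level $r+\omega$.

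Call a family of finite sets \emph{remote} if for every $m$ it has a
member contained in $[m,\infty)$. Say that a node \emph{ends in} $H$ if it
is a singleton contained in $H$ or its two largest elements lie in $H$.
Given $t$, a finite set $H$ is \emph{$(r,\ell)$-flat} if every node of
height $>r$ that ends in $H$ has label $\ell$.

\begin{lemma}[Flattening]\label{lem:flat}
Let $t\mapsto\HH(t)\subseteq[\omega]^{<\omega}$ have level $r<\alpha$. For
comeager many $t$, if $\HH(t)$ is remote, then for every label $\ell$ its
$(r,\ell)$-flat members form a remote family.
\end{lemma}

\begin{proof}
We may assume that each $O_H=\{t:H\in\HH(t)\}$ is $r$-open. Fix $\ell$,
$m$, and a pattern $u$. It suffices to find a basic open subset of $[u]$
on which either $\HH(t)$ is not remote, or it has an $(r,\ell)$-flat
member contained in $[m,\infty)$.

Let $M\geq m$ exceed every element of every node in $\dom u$. If $[u]$
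meets no $O_H$ with $H\subseteq[M,\infty)$, the first alternative holds on
$[u]$. Otherwise choose such an $H$, and a pattern $v$ using only heights
$\leq r$, with $[v]\subseteq O_H$ and $[u]\cap[v]\neq\varnothing$. Only
finitely many nodes of height $>r$ end in $H$. These nodes and their
parents meet $H$ and have height $>r$, so none of them is in
$\dom(u\cup v)$. Giving these nodes the label $\ell$ therefore produces a
pattern $w\leq u\cup v$. The second alternative holds on $[w]$.
\end{proof}

\begin{definition}
Given $t$, a finite set $\sigma$ is \emph{$r$-valid} if, for every node
$E\subseteq\sigma$ of height at most $r$, some member of $t(E)$ is an
initial segment of $\sigma\cap[0,\max E)$. It is \emph{valid} if it is
$\alpha$-valid, and hence $r$-valid for all $r$.
\end{definition}

The statement that $\sigma$ is $r$-valid has level $r$. Put
$V=\{z:\varnothing\in t(\{z\})\}$, the set of $z$ such that $\{z\}$ is
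valid.

\begin{lemma}[Valid extensions]\label{lem:ext}
Fix $t$, $s\leq\alpha$, and an $(s+1)$-valid set $\sigma$. There is
$m>\max\sigma$ with the following properties.
\begin{itemize}
\item[(a)] If $z\in V$ and $z\geq m$, then $\sigma\cup\{z\}$ is $s$-valid.
\item[(b)] Let $\rho\subseteq H\subseteq[m,\infty)$, where $H$ is
$(r,\ell)$-flat and some member of $\ell$ is an initial segment of
$\sigma$. If $\sigma\cup\rho$ is $\min(r,s)$-valid, then it is $s$-valid.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $m>\max\sigma$ so that, for each node $E\subseteq\sigma$ and each
$z\geq m$, a child $E\cup\{z\}$ has label $t(E)$, and has height $>s$ if
$E$ has height $>s+1$. Let $\rho\subseteq[m,\infty)$ be finite, and let
$F\subseteq\sigma\cup\rho$ be a node of height at most $s$. The validity
condition holds at $F$ if $F\subseteq\sigma$. It also holds if
$F=E\cup\{z\}$ with $\varnothing\neq E\subseteq\sigma$ and $z\in\rho$,
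since then $E$ has height at most $s+1$ and $t(F)=t(E)$. Every other $F$
ends in $\rho$. In (a), this leaves only $F=\{z\}$. In (b), either $F$ has
height at most $r$ and is covered by the hypothesis, or $t(F)=\ell$.
\end{proof}

\section{A Mathias forcing with a low-level forcing relation}
\label{sec:forcing}

We shall force with valid stems and with reservoirs from an ultrafilter.
Validity depends on all the labels. The purpose of this section is to
choose the ultrafilter so that the forcing relation is nevertheless
described by data of level below $\alpha$.

\emph{Formulas} are built from the atomic formulas $n\in\dot A$ by
negation and countable disjunction. Every Borel subset of $2^\omega$ is
defined by a formula. Fix a countable set $\LL$ of formulas closed under
subformulas and negation, and well-order it so that each formula follows
its proper subformulas. List $\LL\times[\omega]^{<\omega}$
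lexicographically as $(\varphi_\eta,\sigma_\eta)_{\eta<\theta}$, and put
\[
 r_\eta=\omega^2\cdot\eta,\qquad r_*=r_\theta,\qquad \alpha=r_*+1.
\]
We use the labelings of Section~\ref{sec:labels} for this $\alpha$. Given
$t$, let $a_x\in\omega$ be a canonical code for the pair consisting of $x$
and the restriction of $t$ to the leaves contained in $[0,x]$. Write
$a[F]=\{a_x:x\in F\}$. The statement $a_x=n$ has level $0$.

\medskip
\paragraph{\textit{Largeness.}}
For $W\subseteq[\omega]^{<\omega}$, a set is \emph{$W$-free} if it
includes no member of $W$. A collection $\WW$ of such families is
\emph{large} if no cofinite set is a finite union of sets each of which is
free for some member of $\WW$. Equivalently, there is a nonprincipal
ultrafilter containing no set that is free for a member of $\WW$. We call
such an ultrafilter a \emph{witness}. By K\"onig's lemma, $\WW$ is large
exactly when, for each finite $\WW_0\subseteq\WW$ and each $k\geq1$, the
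finite sets $H$ with the following property form a remote family:
\begin{equation}\label{eq:large}
 \begin{gathered}
 \text{in every partition of $H$ into $k$ pieces,}\\
 \text{some piece includes a member of each $W\in\WW_0$.}
 \end{gathered}
\end{equation}

A \emph{system} is a countable indexed family
$\RR=(\tau_i,S_i)_{i\in I}$, where $I$ and the finite sets $\tau_i$ are
fixed, and $S_i\subseteq[\omega]^{<\omega}$ depends on $t$. It has level
$r$ if each $S_i$ does. Put
\begin{align*}
 W(\tau,S,s)&=\{\rho\subseteq(\max\tau,\infty):
   \tau\cup\rho\in S\text{ and }\tau\cup\rho\text{ is $s$-valid}\},\\
 \RR^r&=\{W(\tau_i,S_i,s):i\in I,\ s\leq r,\
   \tau_i\text{ is $(s+1)$-valid}\}.
\end{align*}
We say that $\RR$ is large if $\RR^\alpha$ is large, and a witness for
$\RR$ means a witness for $\RR^\alpha$.

\begin{lemma}[Largeness has low level]\label{lem:large}
Let $\RR$ have level $r<\alpha$. For comeager many $t$, $\RR$ is large if
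and only if $\RR^r$ is large. Hence the statement that $\RR$ is large has
level $r+\omega$.
\end{lemma}

\begin{proof}
One direction holds because $\RR^r\subseteq\RR^\alpha$. For finite
$J\subseteq I\times(\alpha+1)$ and $k\geq1$, let $\HH_{J,k}$ consist of the
finite sets $H$ satisfying \eqref{eq:large} for the families
$W(\tau_i,S_i,\min(r,s))$, $(i,s)\in J$. Membership of a given $H$ is a
finite positive combination of statements of level $r$, so $\HH_{J,k}$ has
level $r$. Take $t$ satisfying Lemma~\ref{lem:flat} for these countably
many maps, and suppose that $\RR^r$ is large.

Let $J$ index finitely many members of $\RR^\alpha$. Then each
$W(\tau_i,S_i,\min(r,s))$ with $(i,s)\in J$ belongs to $\RR^r$, so
$\HH_{J,k}$ is remote. It therefore has $(r,\{\varnothing\})$-flat members
$H$ arbitrarily far out. If $H$ is far enough out,
Lemma~\ref{lem:ext}(b) shows that every subset of $H$ in
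$W(\tau_i,S_i,\min(r,s))$ is also in $W(\tau_i,S_i,s)$. Thus $H$ satisfies
\eqref{eq:large} for the families indexed by $J$, and $\RR^\alpha$ is
large.

Finally, \eqref{eq:large} expresses the largeness of $\RR^r$ by a finite
formula in data of level $r+1$.
\end{proof}

\begin{proposition}[Deciding the formulas]\label{prop:decide}
There are maps $t\mapsto S_\varphi\subseteq[\omega]^{<\omega}$ for
$\varphi\in\LL$, and $t\mapsto X_\eta\subseteq\omega$ for $\eta<\theta$,
all of level $r_*$, such that
\begin{equation}\label{eq:S}
 S_{n\in\dot A}=\{\sigma:n\in a[\sigma]\},\qquad
 S_{\bigvee_n\psi_n}=\bigcup_nS_{\psi_n}.
\end{equation}
Moreover, for comeager many $t$ there is a nonprincipal ultrafilter $\UU$,
containing $V$ and every $X_\eta$, such that whenever
$(\varphi,\sigma)=(\varphi_\eta,\sigma_\eta)$ and $\sigma$ is valid:
\begin{itemize}
\item[(a)] if $\sigma\in S_{\neg\varphi}$, then $X_\eta$ is
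$W(\sigma,S_\varphi,\alpha)$-free;
\item[(b)] if $\sigma\notin S_{\neg\varphi}$, then no member of $\UU$ is
$W(\sigma,S_\varphi,\alpha)$-free.
\end{itemize}
\end{proposition}

\begin{proof}
We build increasing systems $\RR_\eta$, $\eta\leq\theta$, where $\RR_\eta$
has level $r_\eta$ and is large for comeager many $t$. Each of the
countably many steps discards a meager set of labelings. Step $\eta$
defines $X_\eta$ and decides whether $\sigma_\eta\in S_{\neg\varphi_\eta}$,
both at level $r_{\eta+1}$. The earlier steps and \eqref{eq:S} thus
determine $S_{\varphi_\eta}$, at level $r_\eta$, before step $\eta$.

\medskip\noindent
\textbf{Initial and limit steps.}
Let $\RR_0$ consist of $(\varnothing,[\omega]^1)$. Since
$\RR_0^0=\{[\omega]^1\}$, Lemma~\ref{lem:large} shows that $\RR_0$ is
large. Since $W(\varnothing,[\omega]^1,\alpha)=[V]^1$, every witness for
$\RR_0$ contains $V$. It follows that, for any $Y\subseteq\omega$,
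\begin{equation}\label{eq:witness}
 \text{a witness for $\RR_\eta$ witnesses
 $\RR_\eta\cup\{(\varnothing,[Y]^1)\}$ if and only if it contains $Y$.}
\end{equation}
At limits take unions. These are large because largeness has finite
character.

\medskip\noindent
\textbf{Step $\eta$.}
Write $(\varphi,\sigma)=(\varphi_\eta,\sigma_\eta)$ and
$\RR'=\RR_\eta\cup\{(\sigma,S_\varphi)\}$. By Lemma~\ref{lem:large},
whether $\RR'$ is large is a statement of level $r_\eta+\omega$.

If $\RR'$ is large, declare $\sigma\notin S_{\neg\varphi}$ and put
$S'=S_\varphi$ and $X_\eta=\omega$.

Otherwise declare $\sigma\in S_{\neg\varphi}$ and put $S'=\{\sigma\}$.
This choice of $S'$ imposes no constraint, because the families it
contributes contain $\varnothing$ and so have no free sets. By
Lemma~\ref{lem:large}, $(\RR')^{r_\eta}$ is not large. So there are $k$,
$m$, a finite set $J$ of indices of members of $(\RR')^{r_\eta}$, and a
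map $[m,\infty)\to k$ each of whose fibers is free for a family indexed by
$J$. Take the first such $(k,m,J)$ in a fixed enumeration. The suitable
maps form a nonempty compact set; take the lexicographically least, and
let $Y_0,\dots,Y_{k-1}$ be its fibers. (Put $Y_j=\varnothing$ for
$j\geq k$, and for all $j$ if $\RR'$ is large.) By K\"onig's lemma these
choices involve only quantifiers over finite objects, so each $Y_j$ has
level $r_\eta+\omega$.

Any witness for $\RR_\eta$ contains some $Y_j$. By \eqref{eq:witness} we
can let $X_\eta$ be the first $Y_j$ for which
$\RR_\eta\cup\{(\varnothing,[Y_j]^1)\}$ is large. By
Lemmas~\ref{lem:large} and~\ref{lem:levels}, $X_\eta$ has level
$r_\eta+\omega\cdot3\leq r_{\eta+1}$. Since $X_\eta$ lies in a witness for
$\RR_\eta$, it is not free for any member of $\RR_\eta^\alpha$. It must
therefore be free for some $W(\sigma,S_\varphi,s)$, and hence for the
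smaller family $W(\sigma,S_\varphi,\alpha)$. This gives (a).

In both cases let
$\RR_{\eta+1}=\RR_\eta\cup\{(\sigma,S'),(\varnothing,[X_\eta]^1)\}$. This
system is large and has level $r_{\eta+1}$.

\medskip\noindent
\textbf{The ultrafilter.}
Let $\UU$ be a witness for $\RR_\theta$. It contains $V$ and every
$X_\eta$. If $\sigma$ is valid and $\sigma\notin S_{\neg\varphi}$, then
$W(\sigma,S_\varphi,\alpha)\in\RR_\theta^\alpha$, which gives (b).
\end{proof}

\medskip
\paragraph{\textit{The forcing.}}
Fix $t$ and $\UU$ as in Proposition~\ref{prop:decide}. A \emph{condition}
is a pair $(\sigma,X)$ with $\sigma$ valid, $X\in\UU$, and
$\max\sigma<\min X$. Its \emph{stem} is $\sigma$. Put
$(\tau,Y)\leq(\sigma,X)$ if $\sigma\subseteq\tau\subseteq\sigma\cup X$ and
$Y\subseteq X$. A condition is \emph{basic} if $X$ is the intersection of a
tail of $\omega$ with finitely many sets $X_\eta$. There are countably many
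basic conditions. Since $V\in\UU$, Lemma~\ref{lem:ext}(a) shows that every
condition has extensions with arbitrarily large stems, and these can be
taken basic if the condition is basic.

Define forcing for $\varphi\in\LL$ by recursion. A condition $(\sigma,X)$
forces $n\in\dot A$ if $n\in a[\sigma]$. It forces a disjunction if it
forces a disjunct, and it forces $\neg\varphi$ if no extension forces
$\varphi$. Forcing is preserved under extension.

A decreasing sequence of conditions is \emph{generic} if, for each
$\varphi\in\LL$, some term forces $\varphi$ or $\neg\varphi$. Every
condition begins such a sequence. Its \emph{generic set} is $a[G]$, where
$G$ is the union of the stems. By induction on $\varphi$, the generic set
satisfies $\varphi$ exactly when some term forces $\varphi$.

\begin{lemma}[The forcing relation]\label{lem:forcing}
Let $\sigma$ be valid and $\varphi\in\LL$. If a condition with stem
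$\sigma$ forces $\varphi$, then $\sigma\in S_\varphi$. If
$\sigma\in S_\varphi$, then a basic condition with stem $\sigma$ forces
$\varphi$.
\end{lemma}

\begin{proof}
We argue by induction. Atomic formulas and disjunctions are covered by
\eqref{eq:S}. Consider $\neg\varphi$, and let
$(\varphi,\sigma)=(\varphi_\eta,\sigma_\eta)$. If
$\sigma\in S_{\neg\varphi}$, then Proposition~\ref{prop:decide}(a) shows
that no extension of $(\sigma,(X_\eta)_{>\max\sigma})$ has its stem in
$S_\varphi$. So this basic condition forces $\neg\varphi$.

If $\sigma\notin S_{\neg\varphi}$ and $(\sigma,X)$ is a condition, then
Proposition~\ref{prop:decide}(b) gives $\rho\subseteq X$ with
$\sigma\cup\rho$ valid and in $S_\varphi$. Some $(\sigma\cup\rho,Y)$ forces
$\varphi$, and $(\sigma\cup\rho,X\cap Y)$ extends $(\sigma,X)$. So
$(\sigma,X)$ does not force $\neg\varphi$.
\end{proof}

\section{An introreducible set that defeats the given maps}\label{sec:set}

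We now prove Theorem~\ref{thm:lower}. Given the maps $s_e$, take $\LL$ to
contain formulas expressing the following Borel properties:
\[
\begin{array}{ll}
 \mu_{e,n}:\ n\in s_e(\dot A), &
 \psi_e:\ s_e(\dot A)\text{ is an infinite subset of }\dot A,\\[1mm]
 \chi_{e,j}:\ \Gamma_j(s_e(\dot A))\subseteq\dot A,\qquad &
 \kappa_k:\ \dot A\text{ has at least $k$ elements}.
\end{array}
\]
A \emph{target} is a set $\Pi\subseteq\LL$ that is either a singleton or
of the form $\{\mu_{e,n}:n\geq k\}$. Let $\sigma,\sigma'$ be finite sets,
let $\Pi$ be a target, and let each of $X,X'$ be the intersection of a
specified tail of $\omega$ with finitely many specified $X_\eta$. Consider
\begin{equation}\label{eq:family}
 \bigl\{\rho\cup\rho':\rho\subseteq X,\ \rho'\subseteq X',\
 (\exists\varphi\in\Pi)\
 [\rho\in W(\sigma,S_\varphi,r_*)\wedge
  \rho'\in W(\sigma',S_\varphi,r_*)]\bigr\}.
\end{equation}
As a function of $t$, this family has level $r_*<\alpha$, and there are
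countably many such functions. Fix $t$ satisfying Lemma~\ref{lem:flat} for
all of them and satisfying Proposition~\ref{prop:decide}. Fix a
corresponding ultrafilter $\UU$.

\begin{lemma}[Parallel extension]\label{lem:parallel}
Let $p=(\sigma,X)$ and $q=(\sigma',X')$ be basic conditions, and let $\Pi$
be a target. Suppose that for every $m$ some member of $\Pi$ is forced
both by an extension of $(\sigma,X_{>m})$ and by an extension of
$(\sigma',X'_{>m})$. Then there are basic $p'\leq p$ and $q'\leq q$ that
force a common member of $\Pi$, such that
$t(\{x\})=\{\sigma,\sigma'\}$ for every new element $x$ of the stem of
$p'$.
\end{lemma}

\begin{proof}
By the hypothesis and Lemma~\ref{lem:forcing}, the family
\eqref{eq:family} is remote. Choose an $(r_*,\{\sigma,\sigma'\})$-flat
member $\rho\cup\rho'$ beyond the bounds that Lemma~\ref{lem:ext} gives for
$\sigma$ and $\sigma'$ with $s=\alpha$. By part (b) of that lemma, both
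$\sigma\cup\rho$ and $\sigma'\cup\rho'$ are valid. They belong to the same
$S_\varphi$ with $\varphi\in\Pi$. Apply Lemma~\ref{lem:forcing} to each,
and intersect the resulting reservoirs with $X$ and $X'$, respectively.
Singletons have height $\alpha>r_*$, so flatness gives the claim about
labels.
\end{proof}

\begin{lemma}[Common selected elements]\label{lem:common}
If the basic conditions $p$ and $q$ both force $\psi_e$, then the
hypothesis of Lemma~\ref{lem:parallel} holds for
$\Pi=\{\mu_{e,n}:n\geq k\}$, for every $k$.
\end{lemma}

\begin{proof}
For any condition $(\tau,Y)$ forcing $\psi_e$, let $N(\tau,Y)$ be the set
of $x$ such that some extension of $(\tau,Y)$ forces $\mu_{e,a_x}$. We
claim that $N(\tau,Y)\in\UU$. Otherwise take a generic sequence beginning
with $(\tau,Y\setminus N(\tau,Y))$, and let $A^*$ be its generic set. Then
$s_e(A^*)$ is an infinite subset of $A^*$, so it contains some $a_x$ with
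$x\notin N(\tau,Y)$. But a term of the sequence forces $\mu_{e,a_x}$, a
contradiction.

Hence $N(\sigma,X_{>m})\cap N(\sigma',X'_{>m})$ is infinite for every $m$.
The numbers $a_x$ are distinct, so this set contains an $x$ with
$a_x\geq k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We define a decreasing sequence of basic conditions $p_k=(G_k,Y_k)$,
beginning with $(\varnothing,\omega)$.

\medskip\noindent
\textbf{Construction.}
List all $\varphi\in\LL$, and all pairs $(q,e)$ with $q$ basic, so that
each item occurs infinitely often. At stage $k$ treat the $k$th item.

Suppose it is a formula $\varphi$. If some $(G_k,(Y_k)_{>m})$ forces
$\neg\varphi$, let that condition be $p_{k+1}$. Otherwise apply
Lemma~\ref{lem:parallel} with $p=q=p_k$ and $\Pi=\{\varphi\}$, and put
$p_{k+1}=p'$.

Suppose it is a pair $(q,e)$. Unless $p_k$ and $q$ both force $\psi_e$, put
$p_{k+1}=p_k$. If they do, extend $q$ to a basic $q^*$ whose stem has at
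least $|G_k|$ elements. By Lemma~\ref{lem:common}, we may apply
Lemma~\ref{lem:parallel} to $p_k$, $q^*$, and $\{\mu_{e,n}:n\geq k\}$.
Put $p_{k+1}=p'$.

The sequence is generic. Let $G=\bigcup_kG_k$ and $A=a[G]$. Stems can
always be enlarged, so no condition forces any $\neg\kappa_k$, and $A$ is
infinite. By construction,
\begin{equation}\label{eq:long}
 \text{if $x\in G_{k+1}\setminus G_k$, then every member of $t(\{x\})$
 has at least $|G_k|$ elements.}
\end{equation}

\medskip\noindent
\textbf{Every infinite subset computes $A$.}
Let $D=a[D_0]$ with $D_0\in[G]^\omega$. The codes $a_x$ allow $D$ to
compute $D_0$, the set of leaves, their labels, and hence the whole
function $x\mapsto a_x$. Since all the stems are valid, the label of every
leaf contained in $D_0$ contains an initial segment of $G$.

For each $x\in D_0$ there is a leaf $E\subseteq D_0$ with
$t(E)=t(\{x\})$. Indeed, start from $\{x\}$ and repeatedly pass to a child
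contained in $D_0$ with the same label; the heights decrease until a leaf
is reached. So by \eqref{eq:long}, given $n$, the oracle $D$ can search for
a leaf contained in $D_0$ whose label has only members of size at least
$n$. Truncating these members gives a set $L_n$ of at most two strings of
length $n$, one of which is $p_G\res n$.

The tree $\{\nu:(\forall n\leq|\nu|)\ \nu\res n\in L_n\}$ is
$D$-computable, with $D$-computably bounded branching. It has at most two
paths, so its path $p_G$ is isolated and therefore $D$-computable. Thus
$D$ computes $G$, and hence $A$.

\medskip\noindent
\textbf{No uniform enumeration from $s_e(A)$.}
Suppose that $C=s_e(A)$ is an infinite subset of $A$. Then $p_k$ forces
$\psi_e$ for all large $k$. The stages devoted to the pairs $(q,e)$ ensure
the following.
\begin{equation}\label{eq:link}
 \begin{gathered}
 \text{If a basic condition $q$ forces $\psi_e$, then for infinitely many
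 $n\in C$}\\
 \text{some basic extension of $q$ forces $\mu_{e,n}$.}
 \end{gathered}
\end{equation}

Suppose that $Y\uice C$ for some infinite $Y\subseteq A$. By (G4), there is
$j$ with $\Gamma_j(D)=Y$ for all $D\in[C]^\omega$. In particular $A$
satisfies $\chi_{e,j}$. Choose $k$ such that $p_k$ forces $\psi_e$ and
$\chi_{e,j}$, choose $y>\max G_k$ with $a_y\in Y$, and put
$q_0=(G_k,(Y_k)_{>y})$. By \eqref{eq:link} there are basic conditions
$q_0\geq q_1\geq\cdots$ and elements $n_0<n_1<\cdots$ of $C$ such that
$q_{i+1}$ forces $\mu_{e,n_i}$.

We have $a_y\in\Gamma_j(\{n_i:i\in\omega\})$, so
$a_y\in\Gamma_j(\{n_0,\dots,n_i\})$ for some $i$. Let $A^*$ be the generic
set of a generic sequence beginning with $q_{i+1}$. Then
$n_0,\dots,n_i\in s_e(A^*)$, and $A^*$ satisfies $\chi_{e,j}$. Hence
\[
 a_y\in\Gamma_j(s_e(A^*))\subseteq A^*.
\]
But $y$ is in neither the stem nor the reservoir of $q_0$, so
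$a_y\notin A^*$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:jump}]
The ordinal $\gamma(A)$ exists by Theorem~\ref{thm:upper}. Given
$\beta<\omega_1$, fix a well-ordering $w$ of $\omega$ of order type greater
than $\beta$. Let $J(B)$ be the jump hierarchy over $B\oplus w$ along $w$.
The map $J$ is Borel. By Spector's uniqueness theorem,
$B^{(\xi)}\leq_T J(B)$ whenever $\xi\leq\beta$ and $\xi<\omega_1^B$. Let
$s_e(B)$ be $\Phi_e^{J(B)}$ if this is a characteristic function, and
$\varnothing$ otherwise. Theorem~\ref{thm:lower} gives an introreducible
$A$ such that $J(A)$ computes no infinite UI subset of $A$. Hence
$\gamma(A)>\beta$.
\end{proof}

\section{An introreducible set without a finite decomposition}
\label{sec:decomp}

The last example is more elementary. Each of its elements reveals an
initial segment of a function with one entry erased. For
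$f\in\omega^\omega$, code finite partial functions by numbers and put
\[
 P_j(f)=\{\langle j,n,f\res([0,n)\setminus\{j\})\rangle:n>j\},
 \qquad A_f=\bigcup_jP_j(f).
\]
The set $P_j(f)$ does not depend on $f(j)$.

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
Clearly $A_f\leq_T f$. An infinite $D\subseteq A_f$ has elements with
arbitrarily large $n$, and each omits only one argument below $n$. So the
union of the partial functions coded in $D$ gives $f$ at all but at most
one argument, and $f\leq_T D$. Thus every $A_f$ is introreducible. We show
that $A_f$ is finitely decomposable only for meager many $f$.

Let $K\subseteq\omega$ be finite and let $P$ be infinite. Call $v$
\emph{$K$-unavoidable at $(P,j)$} if every infinite subset of $P$ has an
infinite subset $D$ with $\Phi_e^D(j){\downarrow}=v$ for some $e\in K$. At
most $|K|$ values have this property. Indeed, given $|K|+1$ such values,
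choose $H\in[P]^\omega$ that lands in or avoids each of the finitely many
corresponding open classes $\{D:\Phi_e^D(j){\downarrow}=v\}$. For each of
the values, $H$ lands in the class of some $e\in K$, and two values cannot
use the same $e$.

Let $\DD_K$ be the set of $f$ such that, for every $j$, the value $f(j)$ is
$K$-unavoidable at $(P_j(f),j)$. The existence of $D$ in the definition is
equivalent to the existence of a suitable finite initial segment of $D$.
So $\DD_K$ is $\Pi^1_1$ and has the Baire property. Suppose that it is
comeager in the cylinder of a string $\nu$, and put $j=|\nu|$. Then there
is $g$ such that $\nu^\frown\langle v\rangle^\frown g\in\DD_K$ for every
$v$. These functions all have the same set $P_j$, so every $v$ is
$K$-unavoidable at $(P_j,j)$. This is impossible, and hence $\DD_K$ is
meager.

Finally, suppose that $A_f=A_0\cup\dots\cup A_n$ with each $A_i$ infinite
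and $A_f\ui A_i$. Since $f\leq_T A_f$, there are indices $e_i$ with
$\Phi_{e_i}^D=f$ for all $D\in[A_i]^\omega$. Every infinite subset of
$P_j(f)$ meets some $A_i$ in an infinite set, so $f\in\DD_K$ for
$K=\{e_0,\dots,e_n\}$. Any $f$ outside the meager set $\bigcup_K\DD_K$
therefore proves the theorem.
\end{proof}

\section{Conclusions and further questions}

A UI subset of an introenumerable set $A$ can always be found below some
jump $A^{(\xi)}$ with $\xi<\omega_1^A$, and no countable ordinal bounds
the $\xi$ required, even for introreducible $A$. Together with
Theorem~\ref{thm:decomp}, this answers the three questions in
\cite[Section 7]{Cintioli}.

We leave two related problems open. Theorem~\ref{thm:upper} applies to sets
that are $\Sigma^0_1$ in all their infinite subsets, and
Proposition~\ref{prop:delta2} rules out $\Delta^0_2$. Must an infinite set
that is $\Pi^0_1$ in all its infinite subsets have an infinite UI subset?
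Also, our lower bound relies on the failure of uniformity in $A$ itself.
Is $\gamma(A)$ bounded below $\omega_1$ as $A$ ranges over the uniformly
introenumerable sets?

\end{document}
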